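# Recoil corrections to all orders in the modulation of electron wave packets by time-harmonic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free electron crossing an optical near-field acquires energy sidebands, which the eikonal approximation describes by squared Bessel functions averaged over the beam profile. That description has no error estimate and misses the imbalance between gain and loss found for slow electrons. We expand the exact three-dimensional scattering operator and the sideband probabilities to all orders in the recoil, for general forward-moving wave packets and smooth short-range scalar and vector potentials of any shape. We prove a remainder bound that holds for the sum over all sidebands, at strong coupling, and for pulses much longer than the target. For a harmonic field, the gain–loss symmetric part of the spectrum contains only even orders and the antisymmetric part only odd orders. We obtain the first two corrections in closed form. They give the antisymmetric part with a third-order error and the symmetric part with a fourth-order error. For an oscillating Gaussian potential the theory accounts for trends seen in recent R-matrix calculations, and predicts that defocusing turns net energy loss into net gain.

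## I. Introduction

In photon-induced near-field electron microscopy (PINEM), an electron exchanges quanta with the field around an illuminated nanostructure [1–4]. For fast electrons the non-recoil, or eikonal, approximation [5] gives the probability $J_n^2(\beta)$ of gaining $n$ quanta, where $\beta$ is a field integral along a straight path. Slow electrons are deflected and change speed while still inside the field, and their spectra become asymmetric [6]. This has been studied with Maxwell–Schrödinger simulations [7,8], for reflection from planar surfaces [9], and in models with longitudinal recoil [10,11].

Carlsen and Madsen [12] recently formulated the modulation as 3D Floquet scattering of a wave packet. Their analytical result for the sideband probabilities is the PINEM distribution weighted by the transverse density, reached through a sequence of approximations without an error bound. Their R-matrix calculations for a spherical potential show that channels $n$ and $-n$ differ, and that the eikonal value tends to lie between them. They name non-spherical fields as the next step. In another physical setting, Arvanitaki *et al.* [13] carried the plane-wave Floquet-eikonal cross sections to next-to-leading order and obtained the mean energy transfer.

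For static potentials, corrections to the eikonal approximation go back to Wallace [14], and rigorous high-energy asymptotics are known [15,16]. A second-order phase has also been used to describe asymmetric atom–surface diffraction [17]. For time-periodic systems, the scattering operator [18] and its leading high-energy limit [19] have been treated rigorously. Formal expansions of the scattering operator in Poisson brackets and star products are developed in Refs. [20,21], and we use the same algebra.

The purpose of this paper is to make the formula of Ref. [12] the first term of a controlled expansion. To our knowledge, three results are new: the remainder bound at every order, Eq. (9); the separation of even and odd orders, Eq. (11); and the closed second-order term, Eq. (21). The first-order term, Eq. (24), applies to focused, structured and long wave packets. Its plane-wave limit overlaps with Ref. [13], and we claim no priority for that case.

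Section II sets up the expansion and derives its symmetry. Section III evaluates the lowest orders, Sec. IV applies them to a Gaussian potential and to near-fields, and Sec. V concludes. Appendices A–C prove the remainder bound, and Appendix D treats collimated packets. We work in atomic units.

## II. Theory – Formulation of the recoil expansion

We first define the exact channel probabilities, then construct their expansion and state its error, and finally relate gain to loss.

### A. Scattering operator and channel probabilities

Consider $H=\frac12(\hat{\mathbf p}+\mathbf A)^2+V$, with real potentials of period $2\pi/\omega$ that vary on a length $a$. Let $k_0$ be a reference momentum and $E_0=k_0^2/2$. We measure lengths in units of $a$ and times in units of $a/k_0$, and set

$$
\varepsilon=\frac1{k_0a},\qquad \Omega=\frac{\omega a}{k_0},\qquad U=\frac{aV}{k_0},\qquad \mathcal A=a\mathbf A .
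$$

The position is $x=(x_\perp,z)$, and the momentum in units of $k_0$ is $\hat\xi=-i\varepsilon\nabla$. With Op denoting Weyl quantization, the Hamiltonian is exactly

$$
H=H_0+\mathrm{Op}(w+\varepsilon d),\qquad H_0=\frac{\hat\xi^2}{2\varepsilon},\qquad w=U+\xi\cdot\mathcal A,\qquad d=\tfrac12\mathcal A^2 . \tag{1}
$$

The fields are $2\pi$-periodic in $\varphi=\Omega t+\theta$, where $\theta$ is their initial phase. Write $\langle z\rangle=(1+z^2)^{1/2}$, and let $\partial^p$ stand for any derivative of order $p$. We make three assumptions.

**(i) Short range.** For some $\nu>1$, some $\lambda\ge1$ and all $p,l$,

$$
|\partial_x^p\partial_\varphi^l U|+|\partial_x^p\partial_\varphi^l\mathcal A|\le C_{pl}\,\lambda\,\langle z\rangle^{-\nu-p}. \tag{2}
$$

This covers Gaussians and the quasistatic multipole fields of a neutral particle with a smooth surface layer. The number of populated sidebands is of order $\lambda$ or less.

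**(ii) Small recoil.** We have $\varepsilon\le1$, and for some fixed $\delta>0$,

$$
\mu\equiv\varepsilon\lambda^2\le\varepsilon^\delta .
$$

The coupling may therefore grow without bound as $\varepsilon\to0$.

**(iii) Forward-moving packet.** The normalized in-state $\psi$ has a smooth momentum wave function supported in a fixed compact convex set $\mathcal K\subset\{\xi_z>0\}$. Moreover $\|z^2\psi\|\le\varepsilon^{-r}$ for some fixed, arbitrarily large $r$. No collimation or separability is required.

Let $\mathcal U(t,t')$ be the interaction-picture propagator. The Møller operators $\mathcal M_\pm=\lim_{t\to\pm\infty}\mathcal U(0,t)$ exist as strong limits (Appendix B). The scattering operator is

$$
S(\theta)=\mathcal M_+^\dagger\mathcal M_-=\sum_n S_ne^{-in\theta}.
$$

Shifting the origin of time gives

$$
S(\theta)\,e^{itH_0}=e^{itH_0}S(\theta+\Omega t). \tag{3}
$$

Hence $S_n$ raises the energy by exactly $n$ quanta. Our $n$ counts gain, opposite to the convention of Ref. [12]. The exact channel probabilities are

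$$
P_n=\|S_n\psi\|^2 . \tag{4}
$$

If the energies of the packet lie in an interval shorter than $\omega$, then $P_n$ is the area of the $n$th peak for every $\theta$. In general it is the weight of that channel in the $\theta$-averaged spectrum.

### B. Expansion in phase space

Let $\mathcal P_{12}=\nabla_{x_1}\!\cdot\nabla_{\xi_2}-\nabla_{\xi_1}\!\cdot\nabla_{x_2}$. We define

$$
\{f,h\}_l=\mathcal P_{12}^l\,f(1)h(2),\qquad [f;h,k]=\mathcal P_{12}\mathcal P_{13}\,f(1)h(2)k(3),
$$

with all points set equal after differentiation. The Poisson bracket is $\{f,h\}=\{f,h\}_1$. Operator products correspond to the Moyal product, which we use as a formal series:

$$
f\star h=\sum_{l\ge0}\frac{(i\varepsilon/2)^l}{l!}\{f,h\}_l .
$$

Since $H_0$ is quadratic, $e^{itH_0}\mathrm{Op}(f)e^{-itH_0}$ has the exact symbol $f(x+\xi t,\xi)$. The interaction-picture Hamiltonian is therefore $\mathrm{Op}(w_t+\varepsilon d_t)$, where $w_t=w(x+\xi t,\xi,\Omega t+\theta)$ and likewise for $d_t$.

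For $\xi_z>0$, define $s_t=\sum_j\varepsilon^js_t^{(j)}$ by

$$
i\partial_ts_t=(w_t+\varepsilon d_t)\star s_t,\qquad s_{-\infty}=1 . \tag{5}
$$

With $\chi_t=\int_{-\infty}^tw_{t'}dt'$, the solution is $s_t^{(0)}=e^{-i\chi_t}$ and

$$
s_t^{(j)}=-i\int_{-\infty}^t\!dt'\,e^{-i(\chi_t-\chi_{t'})}\Bigg[\sum_{l=1}^{j}\frac{(i/2)^l}{l!}\{w_{t'},s_{t'}^{(j-l)}\}_l+\sum_{l=0}^{j-1}\frac{(i/2)^l}{l!}\{d_{t'},s_{t'}^{(j-1-l)}\}_l\Bigg]. \tag{6}
$$

Every order thus follows from integrals along straight lines. We drop the subscript $t$ at $t=+\infty$, write $s=\sum_ns_ne^{-in\theta}$, and set

$$
F_n=\bar s_n\star s_n=\sum_j\varepsilon^jF_n^{(j)} . \tag{7}
$$

Equation (5) implies $s(x+\xi t,\xi,\theta+\Omega t)=s(x,\xi,\theta)$. Each $F_n^{(j)}$ is therefore constant along free trajectories, which we call rays. We average over rays with the Wigner function $W_\psi$ of the in-state:

$$
\langle F\rangle_\psi=\int dx\,d\xi\;W_\psi F . \tag{8}
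$$

The main result of this section is that the series describes the exact scattering. *Under (i)–(iii), for every $N\ge1$,*

$$
\boxed{\ \sum_{n\in\mathbb Z}\Big|P_n-\sum_{j<N}\varepsilon^j\langle F_n^{(j)}\rangle_\psi\Big|\le C_N\,\mu^N\ } \tag{9}
$$

*The modulated wave packet itself obeys*

$$
\Big|\langle\psi'|S(\theta)|\psi\rangle-\sum_{j<N}\varepsilon^j\!\int dx\,d\xi\;W_{\psi'\psi}\,s^{(j)}\Big|\le C_N\,\mu^N \tag{10}
$$

*for every $\theta$ and every normalized $\psi'$ with a smooth momentum wave function supported in $\mathcal K$.* Here $W_{\psi'\psi}$ is the cross-Wigner function. The constant depends only on $N,\nu,\delta,r,\mathcal K$ and the $C_{pl}$, and not on $\varepsilon$, $\lambda$ or the states. Appendices A–C contain the proof.

### C. Symmetry between gain and loss

Suppose now that the potentials change sign after half a period, as a harmonic field does. Then $\theta\to\theta+\pi$ sends $w_t\to-w_t$ and leaves $d_t$ unchanged. The Moyal product satisfies

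$$
\overline{f\star_\varepsilon h}=\bar f\star_{-\varepsilon}\bar h,\qquad f\star_\varepsilon h=h\star_{-\varepsilon}f .
$$

Conjugating Eq. (5) gives $i\partial_t\bar s_t=(-w_t-\varepsilon d_t)\star_{-\varepsilon}\bar s_t$. This is Eq. (5) at $\theta+\pi$ and $-\varepsilon$. By uniqueness of the series, $\bar s_{-n}(\varepsilon)=(-1)^ns_n(-\varepsilon)$. It follows that

$$
F_{-n}(\varepsilon)=s_n(-\varepsilon)\star_\varepsilon\bar s_n(-\varepsilon)=F_n(-\varepsilon),
$$

or, order by order,

$$
\boxed{\,F_{-n}^{(j)}=(-1)^jF_n^{(j)}\,} \tag{11}
$$

For $P_n^\pm=\frac12(P_n\pm P_{-n})$, Eqs. (9) and (11) yield

$$
\sum_n\big|P_n^+-\langle F_n^{(0)}\rangle_\psi\big|\le C\mu^2, \tag{12a}
$$

$$
\sum_n\big|P_n^--\varepsilon\langle F_n^{(1)}\rangle_\psi\big|\le C\mu^3, \tag{12b}
$$

$$
\sum_n\big|P_n^+-\langle F_n^{(0)}+\varepsilon^2F_n^{(2)}\rangle_\psi\big|\le C\mu^4 . \tag{12c}
$$

No spatial symmetry of the field or the packet has been used.

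## III. Theory – Calculation of channel probabilities

We now find the three functions in Eq. (12) for a harmonic field,

$$
U=\mathrm{Re}(\tilde Ue^{-i\varphi}),\qquad \mathcal A=\mathrm{Re}(\tilde{\mathcal A}e^{-i\varphi}).
$$

### A. Generating function

Expansion of the Moyal product gives

$$
\ln(e^f\star e^h)=f+h+\frac{i\varepsilon}2\{f,h\}-\frac{\varepsilon^2}8\big(\{f,h\}_2+[f;h,h]+[h;f,f]\big)+O(\varepsilon^3). \tag{13}
$$

Write $s_t=\exp[-i(\chi_t+\varepsilon\Phi_{1,t}+\varepsilon^2\Phi_{2,t}+\dots)]$. Inserting the part of Eq. (13) that is linear in $f$ into Eq. (5), we find

$$
\begin{aligned}
\Phi_{1,t}&=\int_{-\infty}^t\!dt'\,\big(d_{t'}+\tfrac12\{w_{t'},\chi_{t'}\}\big),\\
\Phi_2&=\int dt\,\big(\tfrac12\{d_t,\chi_t\}+\tfrac12\{w_t,\Phi_{1,t}\}+\tfrac18[w_t;\chi_t,\chi_t]\big)+\tfrac i{16}\{\chi,\chi\}_2 .
\end{aligned}\tag{14}
$$

The last term uses $\{w_t,\chi_t\}_2=\frac12\partial_t\{\chi_t,\chi_t\}_2$.

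The functions $\chi$, $\Phi_1$ and $\mathrm{Re}\,\Phi_2$ are respectively linear, quadratic and cubic in the field. Their Fourier series are therefore

$$
\chi=\mathrm{Re}(ge^{-i\theta}),\qquad \Phi_1=\Gamma_0+\tfrac14\mathrm{Re}(\Gamma e^{-2i\theta}),\qquad \mathrm{Re}\,\Phi_2=\mathrm{Re}(\Theta_1e^{-i\theta}+\Theta_3e^{-3i\theta}), \tag{15}
$$

which defines the coefficients. In particular, with $\tilde{\mathcal A}_t=\tilde{\mathcal A}(x+\xi t)e^{-i\Omega t}$ and $\gamma_t=\tilde U(x+\xi t)e^{-i\Omega t}+\xi\cdot\tilde{\mathcal A}_t$,

$$
g=\beta e^{i\alpha}=\int\gamma_t\,dt,\qquad \Gamma=\int\tilde{\mathcal A}_t\cdot\tilde{\mathcal A}_t\,dt+\iint_{t'<t}\{\gamma_t,\gamma_{t'}\}\,dt\,dt' . \tag{16}
$$

Here $\beta=|g|$ is the usual PINEM coupling. We also need two real functions of the ray,

$$
\mathcal D=\frac1{2i}\{g,\bar g\},\qquad \mathcal C=\mathrm{Im}(\Gamma e^{-2i\alpha}). \tag{17}
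$$

Put $\theta=\bar\theta+u/2$ and $\theta'=\bar\theta-u/2$. The generating function $G(u)=\sum_nF_ne^{-inu}$ is the average of $\bar s(\theta')\star s(\theta)$ over $\bar\theta$. With a prime marking evaluation at $\theta'$, Eqs. (13) and (14) give

$$
\begin{aligned}
\ln(\bar s'\star s)&=-i(\chi-\chi')+\varepsilon L_1+\varepsilon^2L_2+\dots,\\
L_1&=-i(\Phi_1-\Phi_1')+\tfrac i2\{\chi',\chi\},\\
L_2&=\tfrac1{16}\{\chi-\chi',\chi-\chi'\}_2-i\,[Y(\theta,\theta')-Y(\theta',\theta)],
\end{aligned}\tag{18}
$$

where $Y=\mathrm{Re}\,\Phi_2+\frac12\{\Phi_1,\chi'\}+\frac18[\chi;\chi',\chi']$. By Eq. (15),

$$
\begin{aligned}
Y=\mathrm{Re}\Big(&\big(\Theta_1+\tfrac1{16}[g;g,\bar g]\big)e^{-i\theta}+\Theta_3e^{-3i\theta}+\tfrac12\{\Gamma_0,g\}e^{-i\theta'}\\
&+\tfrac1{16}\{\Gamma,g\}e^{-2i\theta-i\theta'}+\tfrac1{16}\{\Gamma,\bar g\}e^{-2i\theta+i\theta'}\\
&+\tfrac1{32}[g;g,g]e^{-i\theta-2i\theta'}+\tfrac1{32}[\bar g;g,g]e^{i\theta-2i\theta'}\Big).
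\end{aligned}
$$

A term $\mathrm{Re}(Xe^{-ip\theta-ip'\theta'})$, minus the same term with $\theta\leftrightarrow\theta'$, equals $2\sin[(p-p')u/2]\,\mathrm{Im}(Xe^{-i(p+p')\bar\theta})$. With $y=2\beta\sin(u/2)$, this gives $\chi-\chi'=-y\sin(\bar\theta-\alpha)$ and

$$
\begin{aligned}
L_1&=-\tfrac i2\sin u\,\big[\mathcal D+\mathrm{Im}(\Gamma e^{-2i\bar\theta})\big],\\
L_2&=\tfrac18\sin^2\!\tfrac u2\,\big[\{g,\bar g\}_2-\mathrm{Re}(\{g,g\}_2e^{-2i\bar\theta})\big]-i\sum_{m,l\in\{1,3\}}\sin\tfrac{lu}2\;\mathrm{Im}(T_{ml}e^{-im\bar\theta}),
\end{aligned}
$$

where

$$
\begin{aligned}
T_{11}&=2\Theta_1-\{\Gamma_0,g\}+\tfrac18[g;g,\bar g],&\quad T_{13}&=\tfrac18\{\Gamma,\bar g\}-\tfrac1{16}[\bar g;g,g],\\
T_{31}&=\tfrac18\{\Gamma,g\}-\tfrac1{16}[g;g,g],& T_{33}&=2\Theta_3 .
\end{aligned}\tag{19}
$$

We now exponentiate Eq. (18) and average over $\bar\theta$, using that $e^{iy\sin\vartheta-im\vartheta}$ has mean $J_m(y)$. The result is $G=J_0(y)+\varepsilon G^{(1)}+\varepsilon^2G^{(2)}+\dots$, with

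$$
G^{(1)}=-\tfrac i2\sin u\,\big[\mathcal D J_0(y)+\mathcal CJ_2(y)\big], \tag{20}
$$

$$
\begin{aligned}
G^{(2)}={}&-\tfrac18\sin^2u\,\Big[\big(\mathcal D^2+\tfrac12|\Gamma|^2\big)J_0(y)+2\mathcal{DC}J_2(y)-\tfrac12\mathrm{Re}(\Gamma^2e^{-4i\alpha})J_4(y)\Big]\\
&+\tfrac18\sin^2\!\tfrac u2\,\Big[\{g,\bar g\}_2J_0(y)-\mathrm{Re}(\{g,g\}_2e^{-2i\alpha})J_2(y)\Big]\\
&-\sum_{m,l\in\{1,3\}}\mathrm{Re}(T_{ml}e^{-im\alpha})\sin\tfrac{lu}2\,J_m(y).
\end{aligned}\tag{21}
$$

Each product $e^{-im\alpha}J_m(y)$ is smooth in $g$ and $\bar g$, so the zeros of $g$ cause no singularities.

### B. Sideband probabilities

For even $m+l$, the Fourier coefficients follow from

$$
\int_0^{2\pi}\frac{du}{2\pi}\,e^{inu}e^{-ilu/2}J_m(y)=i^mJ_{n-(m+l)/2}(\beta)\,J_{n+(m-l)/2}(\beta). \tag{22}
$$

To obtain this, write $J_m(y)$ again as an average over $\bar\theta$ and integrate over $\theta$ and $\theta'$ separately. Equations (21) and (22) express $F_n^{(2)}$ as a finite sum of products of two Bessel functions. The two lower orders are

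$$
F_n^{(0)}=J_n^2(\beta),\qquad F_n^{(1)}=\tfrac14\mathcal D\,(J_{n-1}^2-J_{n+1}^2)-\tfrac14\mathcal C\,J_n(J_{n-2}-J_{n+2}), \tag{23}
$$

where Bessel functions have argument $\beta$ from here on. The Bessel recurrences and Eq. (12b) then give the gain–loss asymmetry:

$$
\boxed{\ P_n-P_{-n}=2\varepsilon n\Big\langle\mathcal D\,\frac{J_nJ_n'}{\beta}-\mathcal C\,J_n\frac{d}{d\beta}\frac{J_n}\beta\Big\rangle_\psi+O(\mu^3)\ } \tag{24}
$$

The mean number of quanta gained, counted over $|n|\le1/\varepsilon$, follows from Eq. (20) and Appendix C:

$$
\bar n=\tfrac12\varepsilon\langle\mathcal D\rangle_\psi+O(\lambda\mu^3). \tag{25}
$$

Its leading term is a form of Madey's gain–spread theorem [22,23]. The function $\mathcal C$ skews the spectrum without changing its mean.

Two limits provide checks. At weak coupling, Eqs. (20)–(22) reproduce the Born value $F_1=\frac14\bar g\star g$ through order $\varepsilon^2$. For a static potential in one dimension, Eq. (14) gives $\Phi_1=\int U^2dz/2\xi^3$ and $\Phi_2=\int U^3dz/2\xi^5$, which are the corresponding terms of the WKB phase.

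### C. Scalar potentials and collimated packets

When $\mathcal A=0$, we have $\nabla_\xi g=i\partial_\Omega\nabla_xg$ at fixed $\tilde U$. Equations (16) and (17) become

$$
\mathcal D=-\tfrac12\partial_\Omega|\nabla_xg|^2,\qquad \Gamma=-\tfrac12\iint dt\,dt'\,|t-t'|\,e^{-i\Omega(t+t')}\,\nabla\tilde U(x+\xi t)\cdot\nabla\tilde U(x+\xi t'). \tag{26}
$$

On a ray with $\xi=\hat z$, $\partial_zg=i\Omega g$, and so

$$
\mathcal D=-\tfrac12\partial_\Omega\big(\Omega^2\beta^2+|\nabla_\perp g|^2\big). \tag{27}
$$

The two terms describe longitudinal and transverse recoil. Integrated over impact parameters, Eqs. (25) and (27) reproduce the plane-wave energy transfer of Ref. [13].

If $\tilde U$ is real and either even or odd in $z$, then $\mathcal C=0$ on these rays. Indeed, at $z=0$ the substitution $(t,t')\to(-t,-t')$ shows that $\Gamma$ is real, while $g$ is real or purely imaginary.

For a collimated packet with a flat wave front and normalized transverse density $\rho(b)$ in the plane $z=0$, Appendix D shows that

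$$
\langle F\rangle_\psi=\int d^2b\,\rho(b)\,F\big((b,0),\hat z\big)+O(\varepsilon^2) \tag{28}
$$

at fixed $\lambda$. The leading term, $P_n^E=\int d^2b\,\rho J_n^2$, is the eikonal result of Ref. [12]. Equation (12a) now reads

$$
\tfrac12(P_n+P_{-n})=P_n^E+O(\varepsilon^2). \tag{29}
$$

The eikonal value therefore lies midway between the exact gain and loss probabilities, up to second order. This explains the numerical observation of Ref. [12] and shows that it does not rely on spherical symmetry.

## IV. Scattering on spherical potentials and near-fields

We apply the theory first to the model of Ref. [12] and then to fields without spherical symmetry. The coupling $\lambda$ is fixed in this section.

### A. Spherical oscillating potential

For real $\tilde U(|x|)$, the mirror argument gives $\mathcal C=0$ on every ray. Furthermore $g=g_0(\mathcal E,\ell^2)\,e^{i\Omega x\cdot\xi/\xi^2}$ with real $g_0$, where $\mathcal E=\xi^2/2$ and $\ell=|x\times\xi|$. The function $x\cdot\xi/\xi^2$ has Poisson bracket $1$ with $\mathcal E$ and $0$ with $\ell^2$. Hence $\mathcal D=\frac12\Omega\,\partial_{\mathcal E}\beta^2|_\ell$ and

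$$
F_n^{(1)}=\tfrac12n\Omega\,\partial_{\mathcal E}J_n^2\big|_\ell . \tag{30}
$$

To first order, one therefore evaluates the eikonal probability at the mean of the initial and final energies, at fixed angular momentum. This is analogous to the symmetrization used in Coulomb excitation [24].

Now take $V=V_pe^{-r^2/2\sigma_V^2}\cos(\omega t+\theta)$ and $a=\sigma_V$. On rays along $\hat z$,

$$
\beta=\beta_0e^{-b^2/2},\qquad \beta_0=\frac{\sqrt{2\pi}\,\sigma_V|V_p|}{k_0}e^{-\Omega^2/2},\qquad \mathcal D=\Omega(b^2+\Omega^2-1)\beta^2 .
$$

Let $\rho=e^{-b^2/2\sigma^2}/2\pi\sigma^2$, where $\sigma$ is the beam width in units of $\sigma_V$. Since $2\varepsilon\Omega=\omega/E_0$, Eqs. (24) and (28) give

$$
\begin{aligned}
P_n-P_{-n}&=\frac{n\omega}{E_0}\int d^2b\,\rho\,(b^2+\Omega^2-1)\,\beta J_nJ_n'+O(\varepsilon^3)\\
&=\frac{n\omega}{2E_0}\Big[(\Omega^2-1)\beta_0\frac{\partial}{\partial\beta_0}-\sigma\frac{\partial}{\partial\sigma}\Big]P_n^E+O(\varepsilon^3).
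\end{aligned}\tag{31}
$$

The second line follows by rescaling $b$ with $\sigma$ in $P_n^E$. The asymmetry can thus be read off from the slopes of the eikonal curves. It does not vanish identically, so the error of $P_n^E$ for an individual channel is in general of exactly first order.

The Gaussian integral in Eq. (25) gives

$$
\bar n=\frac{\omega\beta_0^2}{4E_0}\,\frac{\Omega^2(1+2\sigma^2)-1}{(1+2\sigma^2)^2}+O(\varepsilon^3). \tag{32}
$$

The parameters of Ref. [12] are $E_0=3.67$, $\omega=0.057$ and $\sigma_V=10$. They correspond to $\varepsilon\approx0.037$ and $\Omega\approx0.21$, and the two beams have $\sigma\approx0.37$ and $0.93$.

For both beams $\Omega^2(1+2\sigma^2)<1$, so Eq. (32) predicts net loss. This agrees with the reported excess of the low-energy peaks. The prefactor $n\omega$ in Eq. (31) is likewise consistent with the reported growth of the splitting with $n$ and its decrease for smaller $\omega$.

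Equation (32) also predicts that the mean transfer changes sign at

$$
\sigma^2=\tfrac12(\Omega^{-2}-1),
$$

to leading order independently of the potential strength. For the parameters above, this is a beam width of about 33 a.u.

### B. Quasistatic near-fields

A model that confines the electron to a line retains only the first term of Eq. (27), $\mathcal D_{\rm 1D}=-\frac12\partial_\Omega(\Omega^2\beta^2)$. The omitted term is of the same order.

Consider a potential that satisfies Eq. (2), is independent of one transverse coordinate, and solves Laplace's equation in a half-space above the structure, where it decays. Then $g\propto e^{-\Omega b}$ at height $b$, so that $|\nabla_\perp g|=\Omega\beta$ and

$$
\mathcal D=2\mathcal D_{\rm 1D}. \tag{33}
$$

Transverse recoil thus doubles the leading mean energy transfer.

As a second example, take a particle polarized along the beam, with $\tilde U=p_0z/|x|^3$ outside it. Rays along $\hat z$ that miss the particle have $g=-2ip_0\Omega K_0(\Omega b)$ at $z=0$, and $\mathcal C=0$. Equation (27) gives

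$$
\mathcal D=4p_0^2\Omega^3\big(2\Omega b\,K_0K_1-2K_0^2-K_1^2\big),
$$

where the modified Bessel functions have argument $\Omega b$. For a collimated beam passing outside the particle,

$$
P_n-P_{-n}=\frac{n\omega}{E_0}\int d^2b\,\rho\Big[2\Omega b\frac{K_1}{K_0}-2-\frac{K_1^2}{K_0^2}\Big]\beta J_nJ_n'+O(\varepsilon^3). \tag{34}
$$

The one-dimensional model replaces the bracket by $\Omega b\,K_1/K_0-2$. It therefore misses the term $-K_1^2/K_0^2$, which dominates for $\Omega b\ll1$.

## V. Conclusion and outlook

We have extended the eikonal theory of wave packet modulation to all orders in the recoil and proved a remainder bound for the whole spectrum. For harmonic fields, odd orders determine the gain–loss asymmetry and even orders the symmetric part. The closed forms of Sec. III give these with errors $O(\mu^3)$ and $O(\mu^4)$. They need only integrals along straight lines, and so apply to large, non-spherical fields for which partial-wave calculations are costly.

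We have not evaluated the constants $C_N$, and the comparison with Ref. [12] concerns its reported trends only. The theory is nonrelativistic, treats the field classically, and does not cover energy losses that approach threshold or radiative $1/r$ tails. Natural next steps are a numerical test of Eqs. (31) and (32), and the use of Eq. (10) to supply modulated packets for scattering on atomic targets.

## Appendix A: Bounds on the symbols

A *window* is a set $\{|z|\le R,\ \xi\in\mathcal K'\}$, with $\mathcal K'$ compact in $\{\xi_z>0\}$ and $x_\perp$ unrestricted. On a window, $\langle z+\xi_zt\rangle\ge c\langle t\rangle$. Each factor $t$ produced by a $\xi$-derivative is therefore compensated by the extra decay in Eq. (2). All derivatives of $w_t$ and $d_t$ in $(x,\xi,\theta)$ are bounded there by $C\lambda\langle t\rangle^{-\nu}$ and $C\lambda^2\langle t\rangle^{-\nu}$, respectively.

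We call a series $f=\sum_j\varepsilon^jf^{(j)}$ *admissible* if, on every window,

$$
|\partial^pf^{(j)}|\le C_{jp}\lambda^{2j+p}. \tag{A1}
$$

We call it *local* if, in addition, all its coefficients are supported in one window. Since $\{f^{(i)},h^{(j)}\}_l=O(\lambda^{2(i+j+l)})$, a Moyal product of admissible series is admissible. It is local if one factor is local.

The series $s_t$ is admissible uniformly in $t$, by induction in Eq. (6). The two kinds of source term are $O(\lambda^{2j+1-l}\langle t'\rangle^{-\nu})$ with $l\ge1$, and $O(\lambda^{2j-l}\langle t'\rangle^{-\nu})$ with $l\ge0$. Each further derivative costs at most a factor $\lambda$. Equation (5) then also gives

$$
|\partial^p(s_t^{(j)}-s_{\pm\infty}^{(j)})|\le C\lambda^{2j+p+1}|t|^{1-\nu},\qquad \pm t\ge1 . \tag{A2}
$$

Because $w_t$ and $d_t$ are real, $\partial_t(\bar s_t\star s_t)=0$. Thus $\bar s\star s=1$. Since $s^{(0)}$ is nowhere zero, $s$ has a two-sided formal inverse, and so $s\star\bar s=1$ as well.

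We use two standard results of the Weyl calculus [25, Chap. 4].

*Calderón–Vaillancourt bound.* For a fixed integer $p_1$,

$$
\|\mathrm{Op}(f)\|\le C\sum_{p\le p_1}\varepsilon^{p/2}\sup|\partial^pf| .
$$

*Composition formula.* Let $m_1,m_2$ be powers of $\langle\xi\rangle$, and let $f/m_1$ and $h/m_2$ be bounded with all derivatives. Then the symbol of $\mathrm{Op}(f)\mathrm{Op}(h)$ equals the terms $l<M$ of $f\star h$ plus a remainder $\varepsilon^Mr_M$. The derivatives of $r_M/(m_1m_2)$ of order $p$ are bounded by a constant times the product of the $C^{M+p+p_2}$ norms of $f/m_1$ and $h/m_2$. Here $p_2$ does not depend on $M$.

As $\varepsilon\lambda^2\le1$, the first result gives, for a local series,

$$
\|\langle z\rangle^2\,\mathrm{Op}(f^{(j)})\,\langle z\rangle^2\|\le C\lambda^{2j}. \tag{A3}
$$

The weights are harmless because Moyal products with $1+z^2$ terminate and preserve supports.

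Write $f^{[M]}=\sum_{j<M}\varepsilon^jf^{(j)}$. Call an operator *small* if its norm is at most $C_M\varepsilon^{\delta M-q}$, with $q$ independent of $M$. Let $h$ be local, and let $f$ obey Eq. (A1) everywhere, up to fixed powers of $\lambda$ and $\langle\xi\rangle$. Then

$$
\mathrm{Op}(f^{[M]})\,\mathrm{Op}(h^{[M]})-\mathrm{Op}\big((f\star h)^{[M]}\big)\quad\text{is small.} \tag{A4}
$$

Indeed, the two results above bound each discarded term by $C\mu^M$ times a fixed power of $\lambda\le\varepsilon^{-1/2}$.

## Appendix B: Scattering of states localized near the target plane

We show that for a local series $h$, any $L$, and all sufficiently large $M$,

$$
\big\|\big[S(\theta)\,\mathrm{Op}(h^{[M]})-\mathrm{Op}\big((s\star h)^{[M]}\big)\big]\langle z\rangle^2\big\|\le C\varepsilon^L . \tag{B1}
$$

The same holds with $S^\dagger$ and $\bar s$, and both bounds are uniform in $\theta$. It suffices to prove them without the weight, which can be absorbed by replacing $h$ with $h\star(1+z^2)$.

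**Splitting the interaction.** Let $\Pi=f_1(\hat\xi)\kappa_1(z)$. Here $f_1$ and $\kappa_1$ are smooth, compactly supported and equal to one near the window of $h$, and $\xi_z\ge v>0$ on the support of $f_1$.

For $|t|\ge t_0$, use a smooth cutoff in $z/|t|$ to divide each of $U$, $\mathcal A$ and $d$ into two parts. The inner part is supported in $|z|\le v|t|/2$, and the outer part in $|z|\ge v|t|/4$. This gives

$$
V_t\equiv\mathrm{Op}(w_t+\varepsilon d_t)=V_t^{\rm in}+V_t^{\rm out}.
$$

For $|t|<t_0$, put $V_t^{\rm in}=0$.

By Eq. (2), the symbol of $V_t^{\rm out}$ obeys the bounds of Appendix A everywhere, up to a factor $\langle\xi\rangle$. If $t_0$ is large enough, it coincides with $w_t+\varepsilon d_t$ near the window of $h$.

For the inner part, take a Fourier transform in $x_\perp$. The kernel of $e^{-itH_0}\Pi$ is then an integral over $\xi_z$ with phase $[(z-z')\xi_z-t\xi_z^2/2]/\varepsilon$. For $|z|\le v|t|/2$, $z'\in\operatorname{supp}\kappa_1$ and $|t|\ge t_0$, the derivative of this phase has modulus at least $v|t|/4\varepsilon$. Each integration by parts gains a factor $\varepsilon/|t|$. The same holds with an extra factor $\hat\xi$. The Hilbert–Schmidt bound in $(z,z')$, which is uniform in $\xi_\perp$, now gives

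$$
\|V_t^{\rm in}\Pi\|\le C_k\lambda\,(\varepsilon/|t|)^k\quad\text{for every }k. \tag{B2}
$$

Adding the two parts, $\|V_t\Pi\|\le C\lambda\langle t\rangle^{-\nu}$. Integration of $\partial_t\,\mathcal U(0,t)\Pi=i\,\mathcal U(0,t)V_t\Pi$ yields

$$
\|[\mathcal M_\pm-\mathcal U(0,\pm T)]\,\Pi\|\le C\lambda T^{1-\nu}. \tag{B3}
$$

The same argument applies to $\xi_z<0$. The ranges of all such $\Pi$ span a dense set, so the $\mathcal M_\pm$ exist and are isometries.

**Approximate propagation.** Put $B_t=\mathrm{Op}((s_t\star h)^{[M]})$. By Eqs. (5) and (A4), both $i\partial_tB_t-V_t^{\rm out}B_t$ and $\langle\hat\xi\rangle(1-\Pi)B_t$ are small, uniformly in $t$. Also $\|V_t^{\rm in}\langle\hat\xi\rangle^{-1}\|\le C\lambda$. Together with Eq. (B2), this shows that

$$
V_t^{\rm in}B_t=V_t^{\rm in}\Pi B_t+V_t^{\rm in}(1-\Pi)B_t
$$

is small. Hence $i\partial_tB_t-V_tB_t$ is small, and unitarity of $\mathcal U$ gives

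$$
\|\mathcal U(0,T)B_T-\mathcal U(0,-T)B_{-T}\|\le CT\varepsilon^{\delta M-q}.
$$

We replace $B_{\pm T}$ by $B_{\pm\infty}$ using Eq. (A2), insert $\Pi$, and apply Eq. (B3). The result is

$$
\big\|\mathcal M_+\mathrm{Op}\big((s\star h)^{[M]}\big)-\mathcal M_-\mathrm{Op}(h^{[M]})\big\|\le C\big(\lambda T^{1-\nu}+T\varepsilon^{\delta M-q}\big).
$$

Choose $T=\varepsilon^{-(L+1)/(\nu-1)}$, and then $M$ so large that the right side is $O(\varepsilon^L)$. Applying $\mathcal M_+^\dagger$ proves Eq. (B1). Replacing $h$ by $\bar s\star h$ and applying $\mathcal M_-^\dagger$ proves the version for $S^\dagger$.

## Appendix C: Long wave packets and the sum over channels

We decompose the packet according to the time at which it crosses the target plane. Let $\psi_t=e^{-itH_0}\psi$. Two estimates are needed:

$$
\int\|\langle z\rangle^{-2}\psi_t\|^2dt=\frac\pi2\langle\psi|\hat\xi_z^{-1}|\psi\rangle\le C,\qquad \int\|\langle z\rangle^{-2}\psi_t\|\,dt\le C\varepsilon^{-r}. \tag{C1}
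$$

The first is a Kato smoothing identity [26]. It follows by integrating $\langle z+\xi_zt\rangle^{-4}$ over $t$ against $W_\psi$, and it does not involve the length of the packet. For the second, apply twice the identity

$$
t\,\psi_t=z\,(\hat\xi_z^{-1}\psi)_t-(z\,\hat\xi_z^{-1}\psi)_t .
$$

This gives $\|\langle z\rangle^{-2}\psi_t\|\le Ct^{-2}(1+\|z^2\psi\|)$, which we use for $|t|\ge1$.

Choose a smooth, compactly supported $\kappa(z)$ with integral one. Choose also a smooth $f_0(\xi)$, compactly supported in $\{\xi_z>0\}$ and equal to one near $\mathcal K$. The local symbol $\zeta=\xi_z\kappa(z)f_0(\xi)$ satisfies $\int\zeta(x+\xi t,\xi)\,dt=f_0(\xi)$. Therefore

$$
\psi=\int dt\;e^{itH_0}\,\mathrm{Op}(\zeta)\,\psi_t , \tag{C2}
$$

where the integral converges in norm by Eq. (C1).

Let $c_n$ be a finitely supported real sequence with $|c_n|\le\min(1+|n|/\lambda,\,1/\varepsilon)$. Define

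$$
Q_c=\sum_nc_nS_n^\dagger S_n,\qquad F_c=\sum_nc_nF_n,\qquad S_c=\sum_nc_nS_ne^{-in\theta},\qquad s_c=\sum_nc_ns_ne^{-in\theta}.
$$

Then $Q_c$ and $F_c$ are the $\theta$-averages of $S^\dagger S_c$ and $\bar s\star s_c$.

A $\theta$-derivative costs one factor $\lambda$. By Parseval's identity, $s_c$ therefore obeys Eq. (A1) in the $L^2(d\theta)$ norm, uniformly in $c$. The Cauchy–Schwarz inequality shows that $F_c$ is admissible. The Sobolev inequality on the circle shows that $s_c/\lambda$ is admissible.

Apply Eq. (B1) to $h=\zeta$ and multiply the Fourier coefficients by $c_n$. On any state, this increases the $L^2(d\theta)$ norm of the error by at most $1/\varepsilon$. Next apply the version for $S^\dagger$ to $h=s_c\star\zeta/\lambda$, and average over $\theta$. Since $L$ is arbitrary, we obtain, for large $M$,

$$
\big\|\big[Q_c\,\mathrm{Op}(\zeta)-\mathrm{Op}\big((F_c\star\zeta)^{[M]}\big)\big]\langle z\rangle^2\big\|\le C\varepsilon^{N+r}.
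$$

By Eq. (3), $Q_c$ commutes with the free evolution. Equations (C1) and (C2) then give

$$
\sum_nc_nP_n=\int dt\,\langle\psi_t|Q_c\mathrm{Op}(\zeta)|\psi_t\rangle=\sum_{j<M}\varepsilon^jI_j+O(\varepsilon^N),
$$

$$
I_j=\int dt\,\langle\psi_t|\mathrm{Op}\big((F_c\star\zeta)^{(j)}\big)|\psi_t\rangle .
$$

Equation (A3) and the first estimate in Eq. (C1) show that $|I_j|\le C\lambda^{2j}$, independently of the length of the packet.

To identify $I_j$, write it as the integral of $W_\psi$ against $\int dt\,(F_c\star\zeta)^{(j)}(x+\xi t,\xi)$. The Moyal product commutes with the free flow, and $F_c$ is invariant under it. The time integral is thus $(F_c\star f_0)^{(j)}$. By convexity, $W_\psi$ vanishes unless $\xi\in\mathcal K$, and $f_0=1$ near that set. Hence $I_j=\langle F_c^{(j)}\rangle_\psi$.

The terms with $N\le j<M$ sum to $O(\mu^N)$, and $\varepsilon\le\mu$. We conclude that

$$
\Big|\sum_nc_n\Big(P_n-\sum_{j<N}\varepsilon^j\langle F_n^{(j)}\rangle_\psi\Big)\Big|\le C_N\mu^N, \tag{C3}
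$$

uniformly in $c$. Taking $c_n$ to be the sign of the bracket on increasing finite sets proves Eq. (9). Taking $c_n=n/\lambda$ for $|n|\le1/\varepsilon$, with $N=3$, proves Eq. (25). In that case the even orders cancel by Eq. (11), and the Bessel tails beyond $|n|=1/\varepsilon$ are smaller than any power of $\varepsilon$.

For the amplitude, Eqs. (3) and (C2) give

$$
\langle\psi'|S(\theta)|\psi\rangle=\int dt\,\langle\psi'_t|S(\theta+\Omega t)\,\mathrm{Op}(\zeta)|\psi_t\rangle .
$$

Insert Eq. (B1) with $L=N+r$. The term of order $j$ is $O(\mu^j)$ by Eq. (A3), the Cauchy–Schwarz inequality, and the first estimate in Eq. (C1) for both states. It equals $\varepsilon^j\int W_{\psi'\psi}s^{(j)}$ by the argument used for $I_j$, because $s(x+\xi t,\xi,\theta+\Omega t)=s(x,\xi,\theta)$. This proves Eq. (10).

## Appendix D: Collimated packets

By a collimated packet with a flat wave front we mean a state obeying (iii) whose momentum wave function is

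$$
\tilde\psi(\xi)=\varepsilon^{-1}\xi_z^{1/2}\,\eta(\mathcal E)\,h(\xi_\perp/\varepsilon;\mathcal E).
$$

Here $|\eta|^2$ is a probability density with mean $\frac12$ and variance $O(\varepsilon^2)$. The function $h$ is the Fourier transform of a real, normalized Schwartz function of $b$ that depends smoothly on $\mathcal E$. The square of that function at $\mathcal E=\frac12$ is $\rho(b)$. Rapidly decreasing tails outside $\mathcal K$ are cut off smoothly, at a cost smaller than any power of $\varepsilon$. The forward $|k|$-Gaussian packet of Ref. [12] has this form up to $O(\varepsilon^2)$.

Let $F$ be one of the ray functions $F_n^{(j)}$, and put $\bar\xi=(\xi+\xi')/2$. Then

$$
\langle F\rangle_\psi=\int\frac{dx\,d\xi\,d\xi'}{(2\pi\varepsilon)^3}\,F(x,\bar\xi)\,e^{ix\cdot(\xi-\xi')/\varepsilon}\,\tilde\psi^*(\xi')\tilde\psi(\xi).
$$

Set $x=(b,0)+\bar\xi t$. Since $F$ is constant along the ray, the $t$ integral gives $2\pi\varepsilon\,\delta(\mathcal E-\mathcal E')$. With $\xi_\perp=\varepsilon q$ and $\xi'_\perp=\varepsilon q'$,

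$$
\langle F\rangle_\psi=\int d\mathcal E\,|\eta|^2\int\frac{d^2b\,d^2q\,d^2q'}{(2\pi)^2}\,e^{ib\cdot(q-q')}h^*(q')h(q)\,\frac{\bar\xi_z}{\sqrt{\xi_z\xi_z'}}\,F\big((b,0),\bar\xi\big).
$$

We expand in $\varepsilon q$ and $\varepsilon q'$. Integration by parts in $q$ makes the $b$ integral of the $O(\varepsilon^2)$ remainder convergent.

Because $\xi_z=(2\mathcal E-\varepsilon^2q^2)^{1/2}$, the only linear term is $\frac\varepsilon2(q+q')\cdot\nabla_{\xi_\perp}F$. It is weighted by the transverse current, which vanishes for a real profile. Finally, we expand about $\mathcal E=\frac12$. The linear term averages to zero and the remainder is $O(\varepsilon^2)$. This proves Eq. (28).
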